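\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\rr{\mathbb R}
\def\pa{\partial}
\def\cR{\mathcal R}
\def\cK{\mathcal K}
\def\cG{\mathcal G}
\def\cX{\mathcal X}
\def\Ker{\operatorname{Ker}}
\def\Ima{\operatorname{Im}}
\def\rank{\operatorname{rank}}
\def\diam{\operatorname{diam}}

\begin{document}

\begin{center}
{\bf\LARGE Kalman's criterion for the exact boundary controllability and synchronization of coupled wave equations with fewer Robin controls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We study $N$ wave equations coupled by a matrix $A$ in the domain and by a symmetrizable matrix $B$ in the Robin boundary condition, with any number of boundary controls. The generalized Kalman criterion of Li and Rao is known to be necessary for approximate controllability. We prove that on almost every domain of class $C^s$, $s>2$, it is sufficient for the \emph{exact} controllability of all sufficiently regular data. This holds for all $A$ and $B$, and in any time larger than the diameter of the domain. It is false on a ball. When $A=0$, the criterion is sufficient on every smooth domain, and we find the optimal Sobolev exponents. In both settings we determine which regular data can be exactly synchronized by groups, when the compatibility conditions are necessary, and when the synchronized state is independent of the controls. In particular, one control can exactly synchronize any number of waves.
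\end{abstract}

{\bf Keywords}\quad Exact boundary controllability, exact boundary synchronization, coupled Robin boundary controls, Kalman's criterion, free boundary regularity.

{\bf MR Subject Classification}\quad 93B05, 93B07, 93C20, 35N25

\section{Introduction}

Coupled oscillators tend to fall into step, as Huygens noticed for pendulum clocks. For partial differential equations, Li and Rao turned this observation into a control problem: boundary controls should make the components equal in finite time, and the components should remain equal once the controls are removed (see \cite{Book}). A central question of the theory is how many controls this takes.

Let $\Omega\subset\rr^n$, $n\geq2$, be a bounded domain with boundary $\Gamma$ of class at least $C^2$ and outward unit normal $\nu$, and let $\Sigma_T=(0,T)\times\Gamma$. We consider
\begin{equation}\label{sys}
\begin{cases}
U''-\Delta U+AU=0&\hbox{in }(0,+\infty)\times\Omega,\\
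\pa_\nu U+BU=DH&\hbox{on }(0,+\infty)\times\Gamma,\\
(U,U')(0)=\widehat U=(\widehat U_0,\widehat U_1)&\hbox{in }\Omega.
\end{cases}
\end{equation}
Here $A,B$ are real matrices of order $N$, $D$ is a real $N\times M$ matrix, and $H$ is the control. As in \cite{LLR}, $B$ is always assumed to be similar to a real symmetric matrix. A state $\widehat U$ is \emph{null controllable at the time $T$} if some $H\in (L^2(\Sigma_T))^M$ gives $U(T)=U'(T)=0$.

Li, Lu and Rao \cite{LLR} treated data of finite energy. Under the multiplier geometrical condition, they obtained exact controllability with $N$ controls, and exact synchronization by $p$-groups with $N-p$ controls for compatible couplings. On parallelepipeds they showed that these numbers cannot be lowered.

With fewer controls, some components can be reached only through the couplings. Let
\[
\cR=\hbox{the smallest subspace of $\rr^N$ containing $\Ima(D)$ and invariant for $A$ and $B$}.
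\]
Li and Rao \cite{LR21} proved that the generalized Kalman criterion
\begin{equation}\label{kal}
\dim\cR=\rank(D,AD,BD,A^2D,ABD,BAD,B^2D,\dots)=N
\end{equation}
is necessary for approximate controllability. The sufficiency results collected in \cite[\S5]{LR21} concern special systems of two equations. Even for $N=2$ and $A=0$, the result given there needs an infinite time when $n\geq 2$. Related theorems on uniqueness and on asymptotic or polynomial stability are in \cite{LR20,RZ}.

For \emph{internal} couplings, it is known that exact controllability with fewer controls can be recovered for more regular data. See Alabau-Boussouira \cite{Al03,Al13} for two equations and for cascades, Avdonin and de Teresa \cite{AdT} for one space dimension, and \cite{DLL,LL,CLW} for distributed controls. To our knowledge, no such result was available in several dimensions for a coupling through the Robin condition, or for two non-commuting matrices $A$ and $B$.

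We show that \eqref{kal} is the right condition for exact controllability. Let $X_k$ be the domain of the $k$-th power of the generator of the uncontrolled system in the energy space (Section \ref{s2}). It contains $(H_0^{k+1}(\Omega))^N\times(H_0^k(\Omega))^N$. Throughout the paper, $s>2$ is a non-integer, as large as one likes. We call $\Omega$ \emph{strictly of class $C^s$} if $\Gamma$ is $C^s$ and, in a quantitative sense, nowhere $C^{s+1}$ (Definition \ref{strict}). Almost every $C^s$ domain has this property (Theorem \ref{random}).

\begin{thm}\label{main}
Let $\Omega$ be strictly of class $C^s$. There is an integer $k=k(\Omega,N)$ such that the following holds for all $A,B,D$ and all $T>\diam\Omega$. A state $\widehat U\in X_k$ is null controllable at the time $T$ if and only if it takes its values in $\cR$. In that case the control can be chosen with
\[
\|H\|_{L^2(\Sigma_T)}\leq C\|\widehat U\|_{X_k}.
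\]
In particular, any state of $X_k$ can be steered to any other at the time $T$ if and only if \eqref{kal} holds.
\end{thm}

No smallness, commutation or spectral non-resonance condition is required, and the time depends neither on $N$ nor on $M$. Some restriction on $\Omega$ is unavoidable, since the conclusion fails on a ball (Theorem \ref{ball}).

When the coupling acts only on the boundary, every smooth domain is allowed and the regularity can be found exactly. Put $V_{-1}=\{0\}$ and $V_k=\Ima(D,BD,\dots,B^kD)$, and let $\pi_k$ be the orthogonal projection with kernel $V_{k-1}$. For $A=0$, \eqref{kal} means that $V_\ell=\rr^N$ for some smallest $\ell\leq N-1$. Setting $\widehat U_{j+2}=\Delta\widehat U_j$, we define $\cX$ as the Hilbert space of states such that
\begin{equation}\label{X}
\begin{cases}
\pi_k\widehat U\in(H^{k+1}(\Omega))^N\times(H^k(\Omega))^N,&0\leq k\leq\ell,\\
\pa_\nu\pi_{j+1}\widehat U_j+\pi_{j+1}B\pi_j\widehat U_j=0\quad\hbox{on }\Gamma,&0\leq j<\ell.
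\end{cases}
\end{equation}
The second line lists the compatibility conditions that do not involve the control. Note that $X_\ell\subseteq\cX$ when $\Gamma$ is smooth.

\begin{thm}\label{sharp}
Let $\Gamma$ be of class $C^\infty$, let $A=0$, and assume \eqref{kal}.

{\rm(i)} There is $T>0$ such that any state of $\cX$ can be steered to any other at the time $T$, by a control in $(L^2(\Sigma_T))^M$ which depends linearly and continuously on the two states.

{\rm(ii)} The exponents in \eqref{X} are optimal. If $k\geq1$ and $e\notin V_{k-1}$, there is a function $f\in\bigcap_{r<k}H^r(\Omega)$ with compact support such that $(0,fe)$ is not null controllable at any time.
\end{thm}

In Section \ref{s7} we deduce, in both settings, a necessary and sufficient algebraic condition for the exact synchronization by groups of regular data, with no assumption on $\rank(D)$ or on compatibility. We do not claim that the integer $k$ in Theorem \ref{main} or the time in Theorem \ref{sharp} is optimal. For a general $A$ on a given $C^\infty$ domain, the characterization of controllability remains open.

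The proof of Theorem \ref{main} rests on a principle of Kinderlehrer and Nirenberg \cite{KN}: an overdetermined elliptic problem makes the boundary smoother. This principle was applied to the Pompeiu problem by Williams \cite{Wi} and to non-scattering by Cakoni--Vogelius \cite{CV} and Salo--Shahgholian \cite{SS}. The use of generic domains in control goes back at least to Lions and Zuazua \cite{LZ}. We prove a quantitative form of the principle, which transfers smallness on $\Gamma$ from the component $(e,\Phi)$ of an adjoint solution to $(Ae,\Phi)$ and to $(Be,\Phi)$ \emph{separately}. This gives a H\"older estimate, which invariance under time translations then turns into a linear observability inequality. For Theorem \ref{sharp}, we differentiate each component in time as often as its level in the sequence $(V_k)$. The Robin coupling then becomes a boundary damping matrix whose eigenvalues can be assigned.

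\section{Well-posedness and regularity of solutions}\label{s2}

After a linear change of unknowns, we may assume in all proofs that $B$ is symmetric. On $X_0=(H^1(\Omega))^N\times(L^2(\Omega))^N$, the operator $\cG(W_0,W_1)=(W_1,\Delta W_0-AW_0)$ with domain
\[
\{(W_0,W_1)\in(H^2(\Omega))^N\times(H^1(\Omega))^N:\ \pa_\nu W_0+BW_0=0\hbox{ on }\Gamma\}
\]
generates a $C_0$-group. Let $X_k$ be the domain of $\cG^k$ with the graph norm, and let $X_\infty=\bigcap_kX_k$. We write $\cG_*$, $Y_k$, $Y_\infty$ for the same objects attached to the adjoint system
\begin{equation}\label{adj}
\begin{cases}
\Phi''-\Delta\Phi+A^T\Phi=0&\hbox{in }\rr\times\Omega,\\
\pa_\nu\Phi+B^T\Phi=0&\hbox{on }\rr\times\Gamma,\\
(\Phi,\Phi')(0)=\widehat\Phi.
\end{cases}
\end{equation}
The space $Y_\infty$ is dense in $Y_0$. Put $\omega(W,Z)=\langle W_1,Z_0\rangle-\langle W_0,Z_1\rangle$, where the brackets extend the $L^2$ inner product. Green's formula gives $\omega(\cG W,Z)=-\omega(W,\cG_*Z)$ on $X_1\times Y_1$.

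For data in $(L^2(\Omega))^N\times((H^1(\Omega))')^N$ and $H\in L^2_{loc}$, problem \eqref{sys} has a unique weak solution, continuous in time with values in that space (\cite[\S3]{LR21}). It is defined by
\begin{equation}\label{dual}
\omega\big((U,U')(t),(\Phi,\Phi')(t)\big)=\omega(\widehat U,\widehat\Phi)+\int_{\Sigma_t}(H,D^T\Phi)\,d\Gamma d\tau,\qquad\widehat\Phi\in Y_0.
\end{equation}
We call a solution \emph{free} if $H=0$. From \eqref{dual} and the Riesz representation theorem we get the usual duality.

\begin{lemma}\label{hum}
A state $\widehat U$ is null controllable at the time $T$ by a control of norm at most $C_0$ if and only if
$|\omega(\widehat U,\widehat\Phi)|\leq C_0\|D^T\Phi\|_{L^2(\Sigma_T)}$ for all $\widehat\Phi\in Y_\infty$.
\end{lemma}

\begin{rem}\label{red}
Let $S\subseteq\rr^N$ be invariant for $A$ and $B$, and let $\Pi$ be the orthogonal projection onto $S^\perp$. Then $\Pi U$ solves the reduced system on $S^\perp$ with matrices $\Pi A,\Pi B,\Pi D$. If $\Ima(D)\subseteq S$, then $\Pi U$ is free, and \eqref{sys} can be restricted to states with values in $S$. Both operations preserve the symmetry of $B$ and the spaces $X_k$. Taking $S=\cR$, we see that every null controllable state has its values in $\cR$.
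\end{rem}

\begin{lemma}\label{reg}
If $\Gamma$ is of class $C^s$, there is $m=m(n,s)$ such that for every $T>0$,
\[
\sup_{0\leq t\leq T}\ \sum_{j=0}^3\|\pa_t^j\Phi(t)\|_{C^s(\overline\Omega)}\leq C\|\widehat\Phi\|_{Y_m}.
\]
\end{lemma}

\begin{proof}
The norm of $Y_m$ bounds $\pa_t^j\Phi(t)$ in $H^1$ for $j\leq m$. In a basis of eigenvectors of $B$, each component of $\pa_t^j\Phi(t)$ satisfies a scalar homogeneous Robin condition, and $\Delta\pa_t^j\Phi=\pa_t^{j+2}\Phi+A^T\pa_t^j\Phi$. Finitely many applications of the $W^{2,q}$ estimates, the Sobolev embeddings and the Schauder estimates \cite{ADN} give the result.
\end{proof}

\section{Domains strictly of class $C^s$}

Let $\kappa=\operatorname{div}_\Gamma\nu$ be the mean curvature, and let $\mathbb B(x,r)$ denote a closed ball. If $\Gamma$ is $C^s$, then $\kappa\in C^{s-2}(\Gamma)$.

\begin{defn}\label{strict}
The domain $\Omega$ is strictly of class $C^s$ if $\Gamma$ is $C^s$ and there are $\sigma\in(0,s-1)$ and $r_0>0$ such that
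\begin{equation}\label{irr}
\sup_{\Gamma\cap\mathbb B(x,r)}|\kappa-P|\geq r^\sigma
\end{equation}
for all $x\in\Gamma$, all $0<r\leq r_0$ and all polynomials $P$ on $\rr^n$ of degree less than $s-1$.
\end{defn}

Every $C^s$ boundary is a normal graph $\Gamma_f=\{y+f(y)\nu_0(y):y\in\Gamma_0\}$ over a $C^\infty$ boundary $\Gamma_0$. Here $f\in C^s(\Gamma_0)$, and $\|f\|_\infty$ is smaller than the width of a tubular neighborhood of $\Gamma_0$. We perturb $f$ at random.

For $j\geq1$, let $\mathcal N_j$ be a maximal $2^{-j}$-separated subset of $\Gamma_0$. Let $b\in C_c^\infty(\{|x|<1/2\})$ be equal to $|x|^2$ near $0$. With independent random variables $\xi_{j,z}$, uniformly distributed on $[-1,1]$, put
\[
F(y)=\sum_{j\geq1}j^{-2}2^{-js}\sum_{z\in\mathcal N_j}\xi_{j,z}\,b\big(2^j(y-z)\big).
\]
For fixed $j$ the supports are disjoint, so the $j$-th term has $C^s$ norm at most $Cj^{-2}$. Hence $F$ stays in a fixed compact subset of $C^s(\Gamma_0)$. The next theorem gives the meaning of ``almost every'', which follows the notion of prevalence \cite{HSY}.

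\begin{thm}\label{random}
For every $f$ as above and every small $\varepsilon>0$, the domain bounded by $\Gamma_{f+\varepsilon F}$ is almost surely strictly of class $C^s$.
\end{thm}

\begin{proof}
The mean curvature of a graph $\Gamma_g$ has the form
\[
\kappa=-a^{\alpha\beta}(y,g,\nabla g)\nabla^2_{\alpha\beta}g+a_0(y,g,\nabla g),
\]
with smooth coefficients and $(a^{\alpha\beta})$ positive definite. Fix $j$ and condition on the variables of all other levels. At $z\in\mathcal N_j$, the $j$-th term of $F$ vanishes with its gradient, and its Hessian is $2j^{-2}2^{-j(s-2)}\xi_{j,z}$ times the metric of $\Gamma_0$. So the point $x_z\in\Gamma_{f+\varepsilon F}$ above $z$ is fixed, and
\begin{equation}\label{aff}
\kappa(x_z)=\alpha_z-\beta_z\,j^{-2}2^{-j(s-2)}\xi_{j,z},
\end{equation}
where $\alpha_z,\beta_z$ are fixed and $\beta_z\geq c>0$ with a deterministic constant $c$.

Let $d$ be the dimension of the space of polynomials of degree less than $s-1$. For large $j$ and each $z\in\mathcal N_j$, choose a set $\mathcal N_j(z)$ of $d+2n$ points of $\mathcal N_j$ within distance $C2^{-j}$ of $z$. This is possible because $n\geq2$. Consider the event that some such polynomial satisfies
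\begin{equation}\label{bad}
|\kappa(x_{z'})-P(x_{z'})|\leq2^{-j(s-3/2)}\qquad\hbox{for all }z'\in\mathcal N_j(z).
\end{equation}
By \eqref{aff}, it forces the vector $(\xi_{j,z'})\in[-1,1]^{d+2n}$ to lie within $Cj^22^{-j/2}$ of a fixed affine subspace of dimension at most $d$. Its probability is therefore at most $Cj^{4n}2^{-jn}$. Since $\#\mathcal N_j\leq C2^{j(n-1)}$, the Borel--Cantelli lemma shows that almost surely \eqref{bad} occurs for only finitely many pairs $(j,z)$.

There is a constant $C_1$ such that each ball $\mathbb B(x,C_12^{-j})$ centered on the boundary contains all the points $x_{z'}$, $z'\in\mathcal N_j(z)$, for some $z$. Given a small $r$, choose $j$ with $r/2<C_12^{-j}\leq r$. The left side of \eqref{irr} is then at least $cr^{s-3/2}$, so \eqref{irr} holds with $\sigma=s-5/4$.
\end{proof}

\section{Estimates for an overdetermined elliptic problem}

In this section $\Omega$ is strictly of class $C^s$, and $\delta\geq0$ ranges over a bounded interval. ``Bounded'' means bounded by a constant independent of $\delta$. We write $O(\delta^+)$ for a quantity whose supremum norm is at most $C\delta^\theta$. The exponent $\theta>0$ depends only on $\Omega$, while $C$ may also depend on the assumed bounds.

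\begin{lemma}\label{div}
If $q$ and $g$ are bounded in $C^{s-1}(\Gamma)$ and $|q\kappa-g|\leq\delta$ on $\Gamma$, then $q=O(\delta^+)$.
\end{lemma}

\begin{proof}
Extend $q$ and $g$ to $\rr^n$. After division by a constant, their $C^{s-1}$ norms are at most $1$. Let $x\in\Gamma$ and $a=|q(x)|>0$. Since $s-1>1$, we have $|q|\geq a/2$ on a ball $\mathbb B(x,ca)$, and there $\|g/q\|_{C^{s-1}}\leq Ca^{-s-1}$. Applying \eqref{irr} to the Taylor polynomial of $g/q$ at $x$, we get
\[
r^\sigma\leq Ca^{-s-1}r^{s-1}+2\delta/a,\qquad 0<r\leq\min(r_0,ca).
\]
Take $r=c'a^\gamma$ with $\gamma=(s+1)/(s-1-\sigma)>1$ and $c'$ small. The first term on the right is then at most $r^\sigma/2$. Hence $a^{1+\gamma\sigma}\leq C\delta$.
\end{proof}

We shall use the following consequence of the maximum principle and of interpolation between $C^0$ and $C^{s-1}$:
\begin{equation}\label{harm}
\begin{gathered}
\hbox{if $h$ is harmonic, bounded in $C^{s-1}(\overline\Omega)$, and $h=O(\delta^+)$ on $\Gamma$,}\\
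\hbox{then $\nabla h=O(\delta^+)$ on $\overline\Omega$.}
\end{gathered}
\end{equation}
The next lemma gains one derivative for the curvature. It uses the auxiliary function $|\nabla v|^2$, familiar from Weinberger's work on overdetermined problems \cite{We}.

\begin{lemma}\label{bern}
Let $v$ be a vector-valued function with $v=0$ on $\Gamma$ and with $\Delta v$ bounded in $C^{s-1}(\overline\Omega)$. Let $q$ be bounded in $C^s(\Gamma)$. If $\big||\pa_\nu v|^2-q\big|\leq\delta$ on $\Gamma$, then $q=O(\delta^+)$.
\end{lemma}

\begin{proof}
By the Schauder estimates, $v$ is bounded in $C^s(\overline\Omega)$. Therefore
\[
\Delta|\nabla v|^2=2|\nabla^2v|^2+2\nabla v\cdot\nabla\Delta v
\]
is bounded in $C^{s-2}(\overline\Omega)$. Let $w$ solve $\Delta w=\Delta|\nabla v|^2$ in $\Omega$, with $w=q$ on $\Gamma$. Then $w$ is bounded in $C^s(\overline\Omega)$. Since $|\nabla v|=|\pa_\nu v|$ on $\Gamma$, \eqref{harm} applies to $|\nabla v|^2-w$ and gives
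\[
\pa_\nu|\nabla v|^2=\pa_\nu w+O(\delta^+)\quad\hbox{on }\Gamma.
\]
As $v$ vanishes on $\Gamma$, we have $\Delta v=\nabla^2v(\nu,\nu)+\kappa\pa_\nu v$ there, so that
\[
\tfrac12\pa_\nu|\nabla v|^2=\big(\pa_\nu v,\nabla^2v(\nu,\nu)\big)=(\pa_\nu v,\Delta v)-\kappa|\pa_\nu v|^2.
\]
Hence $q\kappa=g+O(\delta^+)$, where $g=(\pa_\nu v,\Delta v)-\frac12\pa_\nu w$ is bounded in $C^{s-1}(\Gamma)$. Lemma \ref{div} gives the conclusion.
\end{proof}

\begin{thm}\label{over}
Let $\psi$, $\eta$, $\chi$ be real functions, bounded in $C^s(\overline\Omega)$, such that
\[
\Delta\psi=\eta\ \hbox{ in }\Omega,\qquad\pa_\nu\psi=\chi\ \hbox{ on }\Gamma,\qquad|\psi|\leq\delta\ \hbox{ on }\Gamma.
\]
Then $\chi=O(\delta^+)$ and $\eta=O(\delta^+)$ on $\Gamma$.
\end{thm}

\begin{proof}
First let $v$ solve $\Delta v=\eta$, $v|_\Gamma=0$. By \eqref{harm}, $\nabla\psi=\nabla v+O(\delta^+)$. Thus $|\pa_\nu v|^2=\chi^2+O(\delta^+)$, and Lemma \ref{bern} with $q=\chi^2$ gives $\chi=O(\delta^+)$ on $\Gamma$. Since $\nabla v$ is normal to $\Gamma$, it also follows that $\nabla\psi=O(\delta^+)$ on $\Gamma$.

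Next let $v=(v_1,\dots,v_n)$ solve $\Delta v_i=\pa_i\eta$, $v_i|_\Gamma=0$. By the first step, \eqref{harm} applies to $\pa_i\psi-v_i$. Therefore
\[
\pa_j\pa_i\psi=\nu_j\pa_\nu v_i+O(\delta^+)\quad\hbox{on }\Gamma.
\]
Taking the trace of this matrix gives $\eta=(\nu,\pa_\nu v)+O(\delta^+)$. The symmetry of the Hessian then gives
\[
\pa_\nu v_i=\sum_j\nu_j\pa_i\pa_j\psi+O(\delta^+)=\nu_i(\nu,\pa_\nu v)+O(\delta^+)=\nu_i\eta+O(\delta^+).
\]
So $|\pa_\nu v|^2=\eta^2+O(\delta^+)$. Since $\Delta v=\nabla\eta$ is bounded in $C^{s-1}(\overline\Omega)$, Lemma \ref{bern} applies with $q=\eta^2$.
\end{proof}

\section{Exact and non-exact boundary controllability with fewer controls}

\subsection{Exact boundary controllability}

In this subsection $\Omega$ is strictly of class $C^s$, and $m$ is given by Lemma \ref{reg}. The exponent in $O(\delta^+)$ may now depend on $N$ as well.

\begin{lemma}\label{trace}
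Assume \eqref{kal}. Let $T>0$, $\widehat\Phi\in Y_\infty$, $\|\widehat\Phi\|_{Y_m}\leq1$ and $\delta=\|D^T\Phi\|_{L^2(\Sigma_T)}$. Then $\Phi=O(\delta^+)$ on $\Sigma_T$.
\end{lemma}

\begin{proof}
By Lemma \ref{reg}, $\delta$ is bounded and $\Phi$ is uniformly Lipschitz on $\Sigma_T$. Hence $|(e,\Phi)|\leq C\delta^{2/(n+2)}$ on $\Sigma_T$ for each column $e$ of $D$.

Now let $e$ be any vector with $(e,\Phi)=O(\delta^+)$ on $\Sigma_T$, and put $\psi=(e,\Phi)$. By \eqref{adj},
\[
\Delta\psi=\psi''+(Ae,\Phi)\ \hbox{ in }\Omega,\qquad\pa_\nu\psi=-(Be,\Phi)\ \hbox{ on }\Gamma.
\]
By Lemma \ref{reg}, Theorem \ref{over} applies uniformly in $t\in[0,T]$. So both $(Be,\Phi)$ and $\psi''+(Ae,\Phi)$ are $O(\delta^+)$ on $\Sigma_T$. Since $\pa_t^3\psi$ is bounded, interpolation in $t$ gives $\psi''=O(\delta^+)$ on $\Sigma_T$. The property thus passes from $e$ to $Ae$ and to $Be$. The vectors obtained from the columns of $D$ in at most $N-1$ such steps span $\cR=\rr^N$.
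\end{proof}

\begin{lemma}\label{holder}
Assume \eqref{kal}. There is $\theta=\theta(\Omega,N)\in(0,1)$ such that for every $T>\diam\Omega$,
\begin{equation}\label{hol}
\|\widehat\Phi\|_{Y_0}\leq C\|D^T\Phi\|_{L^2(\Sigma_T)}^\theta\|\widehat\Phi\|_{Y_m}^{1-\theta},\qquad\widehat\Phi\in Y_\infty.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume $\|\widehat\Phi\|_{Y_m}=1$. We test $\Phi$ against plane waves, built by the constructive method for one-dimensional problems \cite{Li}.

Let $d=\diam\Omega$ and $0<2\varepsilon<T-d$. Choose a smooth function $\zeta$ with $\zeta(t)=1$ for $t\leq d/2+\varepsilon$ and $\zeta(t)=0$ for $t\geq T-d/2-\varepsilon$. Let $\xi=\lambda\vartheta$ with $\lambda\geq0$ and $|\vartheta|=1$. There is $y_0$ such that $|x\cdot\vartheta-y_0|\leq d/2$ on $\overline\Omega$. For unit vectors $e$, consider the solution $\widetilde w$ on $\rr^2$ of
\begin{equation}\label{oned}
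w_{tt}-w_{yy}+Aw=0
\end{equation}
with Cauchy data $(\exp(-i\lambda y)e,0)$ or $(0,\exp(-i\lambda y)e)$ at $t=0$. Exchanging the roles of $t$ and $y$, let $w$ solve \eqref{oned} with
\[
(w,w_y)=\zeta(t)(\widetilde w,\widetilde w_y)\quad\hbox{on }y=y_0.
\]
By finite speed of propagation in $y$, on the strip $|y-y_0|\leq d/2$ we have $w=\widetilde w$ for $|t|\leq\varepsilon$ and $w=0$ for $|t-T|\leq\varepsilon$. D'Alembert's formula and Gronwall's inequality bound the $C^1$ norm of $w$ on this strip, for $0\leq t\leq T$, by $C(1+\lambda)^2$.

The function $W(t,x)=w(t,x\cdot\vartheta)$ solves $W''-\Delta W+AW=0$. Green's formula gives
\[
\omega\big((W,W')(0),\widehat\Phi\big)=-\int_{\Sigma_T}(\pa_\nu W+BW,\Phi)\,d\Gamma dt.
\]
Thus the Fourier transforms of $\Phi(0)$ and $\Phi'(0)$, extended by zero, are bounded by $C(1+|\xi|)^2\|\Phi\|_{L^\infty(\Sigma_T)}$. By Lemma \ref{trace}, these extensions have norm $O(\delta^+)$ in $H^{-n-2}(\rr^n)$. They are bounded in $H^{1/4}(\rr^n)$, so their $L^2$ norms are $O(\delta^+)$. Finally, $\Phi(0)$ is bounded in $H^2(\Omega)$, so its $H^1(\Omega)$ norm is $O(\delta^+)$ too.
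\end{proof}

The next step is an interpolation argument in the spirit of Lions and Peetre \cite{LP}. The smoothing operators are averages over short time intervals, so they are compatible with the observation.

\begin{proof}[Proof of Theorem \ref{main}]
Remark \ref{red} gives the necessity. For the sufficiency we restrict the system to $\cR$, and so assume \eqref{kal}. Fix an integer $k$ with $k\theta>m(1-\theta)$, and fix $T_1$ with $\diam\Omega<T_1<T$. For a large $\mu>0$, $Z\in Y_\infty$ and $i\in\mathbb Z$, put $\|Z\|_i=\|(\mu-\cG_*)^iZ\|_{Y_0}$. We claim that
\begin{equation}\label{obs}
\|\widehat\Phi\|_{-k}\leq C\|D^T\Phi\|_{L^2(\Sigma_T)},\qquad\widehat\Phi\in Y_\infty.
\end{equation}

Choose $\rho\in C_c^\infty(0,T-T_1)$ with $\int\rho=1$ and $\int\tau^i\rho(\tau)d\tau=0$ for $1\leq i<k$. Define the commuting operators
\[
P_j=\int\rho(\tau)\exp(2^{-j}\tau\cG_*)\,d\tau,\qquad j\geq0.
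\]
Integration by parts in $\tau$ and Taylor's formula give, respectively,
\begin{equation}\label{bj}
\|P_jZ\|_m\leq C2^{j(m+k)}\|Z\|_{-k},\qquad\|(P_j-I)Z\|_{-k}\leq C2^{-jk}\|Z\|_0.
\end{equation}
Let $\delta=\|D^T\Phi\|_{L^2(\Sigma_T)}$. The solution with data $P_j\widehat\Phi$ is $\int\rho(\tau)\Phi(t+2^{-j}\tau)d\tau$, so its observation on $\Sigma_{T_1}$ has norm at most $C\delta$. By \eqref{hol} at the time $T_1$ and \eqref{bj},
\[
\|P_j\widehat\Phi\|_0\leq C\delta^\theta\,2^{j(m+k)(1-\theta)}\|\widehat\Phi\|_{-k}^{1-\theta}.
\]
Since $P_j^2\widehat\Phi\to\widehat\Phi$, we have
\[
\widehat\Phi=P_0^2\widehat\Phi+\sum_{j\geq0}(P_{j+1}-P_j)(P_{j+1}+P_j)\widehat\Phi.
\]
The second inequality in \eqref{bj} now yields
\[
\|\widehat\Phi\|_{-k}\leq C\sum_{j\geq0}2^{-jk}\|P_j\widehat\Phi\|_0
\leq C\delta^\theta\|\widehat\Phi\|_{-k}^{1-\theta}\sum_{j\geq0}2^{j(m(1-\theta)-k\theta)}.
\]
The series converges, and \eqref{obs} follows.

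For $\widehat U\in X_k$ we deduce
\[
|\omega(\widehat U,\widehat\Phi)|=\big|\omega\big((\mu+\cG)^k\widehat U,(\mu-\cG_*)^{-k}\widehat\Phi\big)\big|\leq C\|\widehat U\|_{X_k}\|D^T\Phi\|_{L^2(\Sigma_T)}.
\]
Lemma \ref{hum} provides the control and its bound. To reach a target $W\in X_k$, steer $\widehat U-\exp(-T\cG)W$ to zero.
\end{proof}

\subsection{Non-exact boundary controllability on a ball}

\begin{thm}\label{ball}
Let $\Omega$ be the unit ball, and let
\[
A=\begin{pmatrix}0&0&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix},\qquad
D=\begin{pmatrix}1\\0\\0\end{pmatrix}.
\]
Then \eqref{kal} holds, but the solutions of \eqref{adj} with $D^T\Phi=0$ on $\rr\times\Gamma$ form an infinite-dimensional space. In particular, some smooth compactly supported states are not null controllable at any time.
\end{thm}

\begin{proof}
The matrix $(D,AD,BD)$ is the identity. Let $\varphi$ be any radial Neumann eigenfunction, $-\Delta\varphi=\lambda^2\varphi$ with $\lambda>0$, and put $\psi=x\cdot\nabla\varphi$. Then $(\Delta+\lambda^2)\psi=-2\lambda^2\varphi$ in $\Omega$. On $\Gamma$ we have $\psi=0$ and $\pa_\nu\psi=-\lambda^2\varphi$. Hence
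\[
\Phi=\cos(\lambda t)\,(\psi,\,-2\lambda^2\varphi,\,\lambda^2\varphi)^T
\]
solves \eqref{adj} and has zero observation. The last assertion follows from Lemma \ref{hum}.
\end{proof}

\section{Exact boundary controllability with optimal regularity}

In this section $\Gamma$ is $C^\infty$ and $A=0$.

\subsection{Exact boundary controllability in $\cX$}

Consider the scalar problem
\begin{equation}\label{damp}
z''-\Delta z=0\ \hbox{ in }\Omega,\qquad\pa_\nu z+z'+z=g\ \hbox{ on }\Gamma,
\end{equation}
with the energy norm $\|z\|_E^2=\int_\Omega(|\nabla z|^2+|z'|^2)dx+\int_\Gamma z^2d\Gamma$. For $g=0$, the theorem of Bardos, Lebeau and Rauch \cite{BLR} gives $\|z(t)\|_E\leq Ce^{-ct}\|z(0)\|_E$ on every smooth bounded domain of $\rr^n$ (see also \cite[\S5]{BSW}).

\begin{lemma}\label{casc}
Let $G$ be a real matrix whose only eigenvalue is $1$. For any data of finite energy, the system
\begin{equation}\label{wsys}
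w''-\Delta w=0\ \hbox{ in }\Omega,\qquad\pa_\nu w+G(w'+w)=0\ \hbox{ on }\Gamma
\end{equation}
has a solution which is continuous in the energy space and linear in the data, and which satisfies, for some $\varepsilon\in(0,1)$,
\[
\sup_{t\geq0}e^{\varepsilon t}\|w(t)\|_E+\|e^{\varepsilon t}(w'+w)\|_{L^2(\Sigma_\infty)}\leq C\|w(0)\|_E.
\]
\end{lemma}

\begin{proof}
Regular solutions of \eqref{damp} satisfy
\[
\frac d{dt}\|z\|_E^2=2\int_\Gamma(g-z')z'\,d\Gamma\leq\int_\Gamma(g^2-|z'|^2)\,d\Gamma.
\]
By density, \eqref{damp} is therefore well posed for $g\in L^2_{loc}$, with $z'|_\Gamma\in L^2_{loc}$. Choose $\tau$ such that the homogeneous evolution over a time $\tau$ has norm at most $1/2$. Put $a_j=\|z(j\tau)\|_E$, and let $g_j$ be the $L^2$ norm of $g$ on $(j\tau,(j+1)\tau)\times\Gamma$. Then $a_{j+1}\leq a_j/2+g_j$. On the same time interval, $\|z\|_E$ and the $L^2$ norm of the trace of $z'+z$ are at most $C(a_j+g_j)$. Summing with weights, for $e^{\varepsilon\tau}<2$, we get
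\[
\sup_{t\geq0}e^{\varepsilon t}\|z(t)\|_E+\|e^{\varepsilon t}(z'+z)\|_{L^2(\Sigma_\infty)}\leq C\big(\|z(0)\|_E+\|e^{\varepsilon t}g\|_{L^2(\Sigma_\infty)}\big).
\]
In a basis in which $G$ is lower triangular, the $i$-th component $z_i$ of $w$ solves \eqref{damp}, with $g$ a linear combination of the $z_j'+z_j$, $j<i$. The lemma follows by induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
\emph{Step 1. Reduction to a chain.} We use the Brunovsk\'y form \cite{Br}, as was done for internal couplings in \cite{CLW}. It provides a basis $\{e_{i,k}:0\leq k\leq\ell_i\}$ of $\rr^N$ such that the $e_{i,0}$ span $V_0$ and
\[
Be_{i,k}-e_{i,k+1}\in V_0,\qquad\hbox{where }e_{i,\ell_i+1}=0.
\]
Then $V_k$ is spanned by the $e_{i,j}$ with $j\leq k$. For $U=\sum u_{i,k}e_{i,k}$, the condition $\pa_\nu U+BU\in\Ima(D)$ means that $\pa_\nu u_{i,k}+u_{i,k-1}=0$ for all $k\geq1$. The conditions \eqref{X} split in the same way. We may thus treat each $i$ separately, and we drop this index.

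We look for solutions $u_0,\dots,u_\ell$ of the wave equation, of finite energy, such that
\begin{equation}\label{chain}
\pa_\nu u_0\in L^2(\Sigma_T),\qquad\pa_\nu u_k+u_{k-1}=0\quad(1\leq k\leq\ell).
\end{equation}
The control $H\in L^2$ is then recovered linearly from $DH=\pa_\nu U+BU$. Let $\widehat u_{k,j}$ be the $k$-th coordinate of $\widehat U_j$. By \eqref{X},
\begin{equation}\label{comp}
\widehat u_{k,j}\in H^{k+1-j}(\Omega)\quad(j\leq k+1),\qquad\pa_\nu\widehat u_{k,j}+\widehat u_{k-1,j}=0\quad(j<k).
\end{equation}

\emph{Step 2. A decaying trajectory.} Define $G$ by
\[
(Gw)_0=\sum_{k=0}^\ell(-1)^k\binom{\ell+1}{k+1}w_k,\qquad(Gw)_k=w_{k-1}\quad(1\leq k\leq\ell).
\]
This is the companion matrix of $(\lambda-1)^{\ell+1}$. Let $w$ be the solution of \eqref{wsys} with the finite-energy data
\[
w_k(0)=\sum_{j=0}^k\binom kj\widehat u_{k,j},\qquad w_k'(0)=\sum_{j=0}^k\binom kj\widehat u_{k,j+1}.
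\]
Define $u_k$ by the ordinary differential equation
\begin{equation}\label{ode}
(1+\pa_t)^ku_k=w_k,\qquad\pa_t^ju_k(0)=\widehat u_{k,j}\quad(j<k).
\end{equation}
Then $u_k\in C^k([0,\infty);H^1(\Omega))\cap C^{k+1}([0,\infty);L^2(\Omega))$. By the choice of the data of $w_k$, the equality $\pa_t^ju_k(0)=\widehat u_{k,j}$ also holds for $j=k$ and $j=k+1$. Since $\varepsilon<1$, Lemma \ref{casc} and \eqref{ode} give
\begin{equation}\label{dec}
\sum_{j\leq k}\|\pa_t^ju_k(t)\|_{H^1}+\|\pa_t^{k+1}u_k(t)\|_{L^2}\leq Ce^{-\varepsilon t}\|\widehat U\|_\cX.
\end{equation}

The function $u_0=w_0$ solves the wave equation, and $\pa_\nu u_0\in L^2(\Sigma_\infty)$ by Lemma \ref{casc}. For $k\geq1$ and $\varphi\in H^1(\Omega)$, put
\[
r(t)=\int_\Omega(u_k''\varphi+\nabla u_k\cdot\nabla\varphi)\,dx+\int_\Gamma u_{k-1}\varphi\,d\Gamma.
\]
This function is $C^{k-1}$. The weak form of the $k$-th equation of \eqref{wsys} says that $(1+\pa_t)^kr=0$. By \eqref{comp} and Green's formula, $r^{(j)}(0)=0$ for $j<k$. Hence $r=0$. So $u_k$ solves the wave equation, and \eqref{chain} holds.

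The identities $r^{(j)}(t)=0$, $j<k$, are the weak form of
\[
\Delta\pa_t^ju_k=\pa_t^{j+2}u_k\ \hbox{ in }\Omega,\qquad\pa_\nu\pa_t^ju_k=-\pa_t^ju_{k-1}\ \hbox{ on }\Gamma.
\]
Starting from \eqref{dec}, apply elliptic regularity by increasing induction on $k$ and decreasing induction on $j$. This bounds $\pa_t^ju_k(t)$ in $H^{k+1-j}(\Omega)$. Consequently $(U,U')(t)\in\cX$ and
\begin{equation}\label{decX}
\|(U,U')(t)\|_\cX\leq Ce^{-\varepsilon t}\|\widehat U\|_\cX.
\end{equation}

\emph{Step 3. Russell's principle} \cite{Ru}. Let $S\widehat U=(U,U')(T)$, with $T$ so large that $\|S\|<1$ on $\cX$. The map $J(W_0,W_1)=(W_0,-W_1)$ is an isometry of $\cX$. For $W\in\cX$, Step 2 gives a controlled trajectory from $W$ to $SW$. Reversing time in the trajectory issued from $JSW$ gives one from $JSJSW$ to $SW$. Their difference joins $(I-(JS)^2)W$ to zero. Since $I-(JS)^2$ is invertible, every state of $\cX$ is null controllable, by a control depending linearly and continuously on it. By time reversal, every state of $\cX$ can also be reached from zero. Adding the two trajectories finishes the proof.
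\end{proof}

\begin{rem}
The trajectory in Step 2 is produced by the local feedback
\[
\pa_\nu u_0=-\sum_{k=0}^\ell(-1)^k\binom{\ell+1}{k+1}(1+\pa_t)^{k+1}u_k\quad\hbox{on }\Gamma.
\]
By \eqref{decX}, one feedback per chain gives exponential decay in $\cX$, whatever the number of equations.
\end{rem}

\subsection{Optimality of the exponents}

We use two classical facts. First, almost every billiard ray in $\Omega$ has only transversal reflections, and finitely many of them in bounded time (\cite[\S1.3]{SV}). Second, microlocal Sobolev regularity of a solution $u$ of the wave equation propagates along interior bicharacteristics, and obeys the following rule at a transversal reflection (\cite{Ta}, \cite[\S24.2]{Ho}). If $u$ is $H^{r+1}$ on one of the two half-rays and $\pa_\nu u$ is $H^r$ at the reflection point, then $u$ is $H^{r+1}$ on the other half-ray and $u|_\Gamma$ is $H^{r+1}$ at the reflection point.

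\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Fix such a ray, issued from $x_0\in\Omega$ at $t=0$. Let $f=\zeta(1-\Delta)^{-k/2-n/4}\delta_{x_0}$, where $\delta_{x_0}$ is the Dirac mass and $\zeta\in C_c^\infty(\Omega)$ equals $1$ near $x_0$. Then $f\in H^r$ for all $r<k$, but $f$ is not microlocally $H^k$ in any direction at $x_0$.

Suppose that a control $H\in L^2$ steers $(0,fe)$ to zero at the time $T$. Extend $H$ by zero and $U$ to all $t\in\rr$. Let $u$ be a linear combination of the components of $U$. It vanishes for $t>T$, so we can follow the ray backward from there. We find that if $\pa_\nu u$ is $H^r$ at all the reflection points with $t>0$, then $u|_\Gamma$ is $H^{r+1}$ at these points and $u$ is $H^{r+1}$ along the ray for $t\geq0$.

The trace of $U$ lies locally in some Sobolev space of negative order. Since $\pa_\nu U=DH-BU$, repeated use of the preceding implication shows that this trace is $H^1$ at the reflection points. Next, we have
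\[
\pa_\nu\pi_{j+1}U=-\pi_{j+1}B\pi_jU,\qquad j\geq0.
\]
By induction, $\pi_kU$ is $H^{k+1}$ along the ray, including its initial point. But near $(0,x_0)$,
\[
\pi_kU=\Big(\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}f\Big)\pi_ke,\qquad\pi_ke\neq0,
\]
where $\Delta$ is the Laplacian of $\rr^n$. This contradicts the choice of $f$.
\end{proof}

\section{Exact boundary synchronization by $p$-groups}\label{s7}

Divide the components of $U$ into $p$ groups. As in \cite{LLR}, let $C_p$ be the $(N-p)\times N$ matrix of differences of consecutive components in each group. Its kernel consists of the vectors that are constant on each group. A state is \emph{exactly synchronizable by $p$-groups at the time $T$} if some $L^2$ control supported in $[0,T]$ gives $C_pU=0$ for all $t\geq T$. Let
\[
\cK=\hbox{the largest subspace of $\Ker(C_p)$ invariant for $A$ and $B$}.
\]
The conditions of $C_p$-compatibility for $A$ and $B$ say precisely that $\cK=\Ker(C_p)$.

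We work in either of the following settings.
\begin{itemize}
\item[(I)] $\Omega$ is strictly of class $C^s$, $T>\diam\Omega$, and $k$ is an integer for which Theorem \ref{main} holds for all systems of at most $N$ equations.
\item[(II)] $\Gamma$ is $C^\infty$, $A=0$, $k=N-1$, and $T$ is large enough.
\end{itemize}
By Theorems \ref{main} and \ref{sharp} and Remark \ref{red}, in both settings we have:
\begin{equation}\label{P}
\hbox{a state of $X_k$ is null controllable at the time $T$ if and only if its values lie in $\cR$.}
\end{equation}

\subsection{Characterization of the synchronizable data}

\begin{lemma}\label{free}
If a free solution satisfies $C_pU=0$ for $t\geq t_0$, then it takes its values in $\cK$ for $t\geq t_0$.
\end{lemma}

\begin{proof}
After mollification in time, we may assume that $(U,U')(t_0)\in X_\infty$. Then $U$ solves the adjoint system of the control problem with matrices $(A^T,B^T,C_p^T)$, and its observation $C_pU$ vanishes. For these matrices, the space playing the role of $\cR$ is $\cK^\perp$. By \eqref{P} and Lemma \ref{hum}, $\omega(W,(U,U')(t_0))=0$ for every smooth compactly supported state $W$ with values in $\cK^\perp$. So $(U,U')(t_0)$ takes its values in $\cK$, and this persists because $\cK$ is invariant.
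\end{proof}

\begin{thm}\label{sync}
In setting {\rm(I)} or {\rm(II)}, a state $\widehat U\in X_k$ is exactly synchronizable by $p$-groups at the time $T$ if and only if it takes its values in $\cR+\cK$. Otherwise it is not synchronizable at any time. In particular, all states of $X_k$ are exactly synchronizable by $p$-groups if and only if
\begin{equation}\label{RK}
\cR+\cK=\rr^N.
\end{equation}
\end{thm}

\begin{proof}
Let $\widehat U$ take its values in $\cR+\cK$, and let $\Pi$ be the orthogonal projection onto $\cK^\perp$. For the reduced system solved by $\Pi U$, the space playing the role of $\cR$ is $\Pi\cR$. By \eqref{P}, some control steers $\Pi\widehat U$ to zero. With this control, $U$ takes its values in $\cK\subseteq\Ker(C_p)$ for $t\geq T$.

Conversely, suppose that $\widehat U$ is synchronized at some time. By Lemma \ref{free}, $U$ eventually takes its values in $\cK$. Its projection onto $(\cR+\cK)^\perp$ is a free solution that vanishes for large $t$. Hence this projection has zero initial data.
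\end{proof}

\subsection{Necessity of the conditions of $C_p$-compatibility}

\begin{thm}
In setting {\rm(I)} or {\rm(II)}, assume that all states of $X_k$ are exactly synchronizable by $p$-groups. Then $\dim\cR\geq N-p$. If equality holds, both $A$ and $B$ satisfy the condition of $C_p$-compatibility, and $\rr^N=\cR\oplus\Ker(C_p)$.
\end{thm}

\begin{proof}
By \eqref{RK}, $N\leq\dim\cR+\dim\cK\leq\dim\cR+p$. If $\dim\cR=N-p$, then $\dim\cK=p$ and the sum in \eqref{RK} is direct.
\end{proof}

\subsection{Determination of the synchronized state}

\begin{thm}\label{state}
In setting {\rm(I)} or {\rm(II)}, assume \eqref{RK} and let $\widehat U\in X_k$. Let $V$ be a free solution with data $\widehat V\in X_k$ taking their values in $\cK$. Some control supported in $[0,T]$ gives $U=V$ for $t\geq T$ if and only if $\widehat U-\widehat V$ takes its values in $\cR$.

The synchronized state is independent of the synchronizing control if and only if $\cR\cap\cK=\{0\}$. In that case it is the free solution with data $Q\widehat U$, where $Q$ is the projection onto $\cK$ along $\cR$.
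\end{thm}

\begin{proof}
The first assertion is \eqref{P} applied to $U-V$. If $\cR\cap\cK=\{0\}$, then $Q$ commutes with $A$ and $B$, and $QD=0$. So $QU$ is a free solution. For any synchronizing control, Lemma \ref{free} gives $U=QU$ for $t\geq T$.

If $\cR\cap\cK\neq\{0\}$, then by \eqref{P} and time reversal some control steers zero to a nonzero state with values in $\cR\cap\cK$. Adding it to a synchronizing control gives another synchronizing control with a different synchronized state.
\end{proof}

\begin{rem}
Let $p=1$, and let $B=C_1^TC_1$ be the nearest-neighbor coupling of a chain of $N$ waves. Let $D=(1,-1,0,\dots,0)^T$. Take $A=0$ in setting {\rm(II)}, or any $A$ with zero row sums and zero column sums in setting {\rm(I)}. Then $\cK$ is spanned by $(1,\dots,1)^T$, and $\cR=\cK^\perp$. By Theorems \ref{sync} and \ref{state}, a single scalar control makes all $N$ components exactly equal, for $t\geq T$, to the free Neumann wave issued from the mean of their regular initial data. The result of \cite{LLR} for data of finite energy uses $N-1$ controls.
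\end{rem}

\end{document}
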